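# Rational tracial rank one from periodic pseudo-orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let β be a minimal homeomorphism of an infinite compact connected metric space Ω with $H^1(\Omega;\mathbb Z)=0$. We prove directly that $(C(\Omega)\rtimes_\beta\mathbb Z)\otimes U$ has tracial rank at most one for every infinite-dimensional UHF algebra $U$. This gives a short proof of Lin's theorem on minimal systems on odd spheres, odd projective spaces and related spaces. The approximating interval algebra is built explicitly from permutation matrices. The construction uses no K-theory, nuclear dimension or classification theorem. Its only substantial external input is strict comparison in simple algebras tensored with a UHF algebra.

## 1. Introduction

Throughout, $(\Omega,d)$ is an infinite compact connected metric space whose Čech cohomology group $H^1(\Omega;\mathbb Z)$ vanishes. The last condition is equivalent to connectedness of the unitary group of $C(\Omega)$. We fix a minimal homeomorphism β of Ω and put
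$$A=C(\Omega)\rtimes_\beta\mathbb Z=C^*(C(\Omega),u),\qquad u^*fu=f\circ\beta .$$

An *interval algebra* will mean an algebra isomorphic to $C(J,M_r)$, where $J$ is a compact interval or a point. A simple unital C\*-algebra $B$ has *tracial rank at most one* if the following holds. For every finite $F\subset B$, every $\varepsilon>0$ and every nonzero $b\in B_+$, there is a finite direct sum of interval algebras $C\subset B$, with unit $p$, such that
$$\|pa-ap\|<\varepsilon,\quad \operatorname{dist}(pap,C)<\varepsilon\quad(a\in F),\qquad 1-p\precsim b .$$
Here $a\precsim b$ means that $z_k^*bz_k\to a$ for some sequence $z_k\in B$.

Let $\mathcal A$ be the class of unital separable simple nuclear $\mathcal Z$-stable C\*-algebras that satisfy the UCT and whose tensor products with infinite-dimensional UHF algebras have tracial rank at most one. This class is classified by the Elliott invariant [9].

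**Theorem.** *For every infinite-dimensional UHF algebra $U$, the algebra $A\otimes U$ has tracial rank at most one. If Ω has finite covering dimension, then $A\in\mathcal A$.*

This contains both forms of the main result of Lin [10]. Both assume that Ω is finite-dimensional. In addition, Theorem 6.1 there assumes that a power of β acts trivially in $KL(C(\Omega),C(\Omega))$, and Theorem 6.2 assumes that $K_i(C(\Omega))=\mathbb Z\oplus G_i$ with $G_i$ finite. In particular, the Theorem covers all minimal homeomorphisms of $S^{2n+1}$ and $\mathbb RP^{2n+1}$ for $n\ge1$.

### Previous proofs

Strung [18] and Winter [22] treated certain limits of periodic homeomorphisms of odd spheres. I know of three routes to Lin's theorem.

1. **The original proof** [10] passes to the product of Ω with an odometer. It uses a structure theorem for locally AH algebras and a uniqueness theorem for homomorphisms, involving $KL$, traces and determinants. It returns to $A$ through finite nuclear dimension and Winter's classification by embeddings [22].
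2. **Lin's later paper** [11] treats all minimal homeomorphisms. Its Theorem 1.4 characterizes rational tracial rank at most one in terms of the Elliott invariant. Together with Exel's computation of traces on $K_0$ [6], this gives the Theorem as stated above. The proof uses Winter's theorem, together with existence, uniqueness and range theorems from classification theory.
3. **General classification**, combined with the range theorem [13], also gives the result. One can use either [3, 5] or the classification of simple nuclear $\mathcal Z$-stable algebras satisfying the UCT. See [2, 4, 20] and the recent survey [7].

### What is new

The contribution is the proof, which uses none of that machinery. Its main observation is Lemma 1. When $H^1$ vanishes, a permutation that moves points only slightly becomes, after taking copies and adding fixed points, a product of three permutations with small orbits. This lets us join periodic pseudo-orbits by a path of matrix models (§§2–3). An explicit Rokhlin tower places the path in $A\otimes U$ (§4), and a rotation closes the tower (§5).

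Several ideas are borrowed.

- Periodic pseudo-orbits as approximate representations go back to Pimsner [16].
- Building a model and moving it into place by comparison is the strategy of [15, 22].
- Paths of matrix models, and the repeated use of one stabilizing summand, are familiar from [4, 20].
- The function $h$ in Lemma 3 is in the spirit of Thomsen [19].
- The rotation is Berg's technique [1], as used in [5, 10, 14].

Lemma 1 takes the place of analytic homotopy lemmas such as those in [12, §7].

### Results used

It is standard that $A$ is unital, separable, simple and nuclear, and satisfies the UCT. Put $B=A\otimes U$. For a tracial state τ and $a\in B_+$, let $d_\tau(a)=\lim_k\tau(a^{1/k})$. We quote two results.

**Strict comparison** (Rørdam [17, Theorem 5.2], with Haagerup [8]). *Let $D$ be a simple unital exact C\*-algebra with a tracial state, and let $a,b\in(D\otimes U)_+$. If $d_\tau(a)<d_\tau(b)$ for all tracial states τ of $D\otimes U$, then $a\precsim b$.*

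**$\mathcal Z$-stability** (Toms–Winter [21]). *The crossed product of an infinite finite-dimensional compact metric space by a minimal homeomorphism is $\mathcal Z$-stable.*

The second result is used only to deduce the second sentence of the Theorem from the first. It is quoted for the same purpose in [10].

The letter μ always denotes a β-invariant probability measure, and λ denotes Lebesgue measure on $[0,1]$ or $[0,1]^2$. Forward orbits of β are dense. Finitely many translates of any nonempty open set $V$ cover Ω, so $\inf_\mu\mu(V)>0$. Since β has no periodic points, there are nonempty open sets $V$ with $\sup_\mu\mu(V)$ arbitrarily small.

## 2. A homotopy lemma for permutations

In §§2–4, fix $0<\eta\le1$ and a finite set $G\subset C(\Omega)$ of real functions of norm at most one.

For a tuple $x=(x_1,\dots,x_r)$ in Ω, put
$$\psi_x(f)=\operatorname{diag}(f(x_1),\dots,f(x_r)).$$
We identify a permutation ρ with the unitary sending the $i$th basis vector to the $\rho(i)$th. We write ⊕ for concatenation or direct sum, and $Nx$, $N\rho$ for sums of $N$ copies.

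**Lemma 1.** *There is $\delta_0>0$ with the following property. Suppose that $d(x_i,x_{\rho(i)})<\delta_0$ for all $i$. Then there are $N\ge1$, a tuple $z$, and a path of unitaries $\rho_t$ from $1$ to $N\rho\oplus1$ such that*
$$\|[\rho_t,\psi_{Nx\oplus z}(f)]\|\le\eta/2\qquad(f\in G).$$

*Proof.* Choose a finite open cover of Ω such that each $f\in G$ varies by at most $\eta/12$ on the union of any two intersecting members. Let $K$ be its nerve.

The group $H^1(K;\mathbb Z)$ is finitely generated and maps to zero in the direct limit $H^1(\Omega;\mathbb Z)$. So there is a finite open refinement, with nerve $K'$ and refinement map $V\mapsto V^+\supset V$, such that $H^1(K;\mathbb Z)\to H^1(K';\mathbb Z)$ is zero. Since $H^1=\operatorname{Hom}(H_1,\mathbb Z)$ for finite complexes, the image of $H_1(K';\mathbb Z)$ in $H_1(K;\mathbb Z)$ is torsion. Choose $\delta_0$ so that every open $\delta_0$-ball lies in a member of the refinement.

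Given $x$ and ρ, choose such a member $V_i$ containing the $\delta_0$-ball about $x_i$. Give the index $i$ the *label* $\ell(i)=V_i^+$. We use oriented chains, so $[P,Q]=-[Q,P]$ and $[P,P]=0$. As $x_{\rho(i)}\in V_i\cap V_{\rho(i)}$, the sum $\sum_i[V_i,V_{\rho(i)}]$ is a 1-cycle in $K'$. Hence, for some $N\ge1$,
$$N\sum_i[\ell(i),\ell(\rho(i))]+\sum_k\big([P_k,Q_k]+[Q_k,R_k]+[R_k,P_k]\big)=0,\tag{1}$$
where $(P_k,Q_k,R_k)$ is a finite list of oriented triangles of $K$, with repetitions allowed.

For each $k$, add to $Nx$ three copies of a point of $P_k\cap Q_k\cap R_k$, labelled $P_k,Q_k,R_k$. These new points form $z$. Let θ permute each new triple cyclically in that order, and put $\rho'=N\rho\oplus\theta$. Every point of $Nx\oplus z$ lies in its label. Set
$$S_{PQ}=\{i:\ell(i)=P,\ \ell(\rho'(i))=Q\}.$$
Equation (1) says that $|S_{PQ}|=|S_{QP}|$.

Choose an involution ι that exchanges $S_{PQ}$ with $S_{QP}$ for $P\ne Q$ and fixes each $S_{PP}$ pointwise. Then $\ell\circ\iota=\ell\circ\rho'$, so $\kappa=\rho'\iota$ preserves labels. We have
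$$N\rho\oplus1=\kappa\cdot\iota\cdot(1\oplus\theta^{-1}).$$

For each of these three factors, the points indexed by any one orbit lie in one member of the cover or in the union of two intersecting members. Join $1$ to that factor through unitaries that are block diagonal with respect to its orbits. On each block, $\psi_{Nx\oplus z}(f)$ is within $\eta/12$ of a scalar. So the commutators along this path have norm at most $\eta/6$. Take the product of the three paths. ∎

## 3. A model over an interval

A *model* in a unital C\*-algebra $D$ is a pair $(\psi,v)$, consisting of a unital positive linear map $\psi:C(\Omega)\to D$ and a unitary $v\in D$, such that
$$\|\psi(f^2)-\psi(f)^2\|\le\eta,\qquad\|\psi(f)v-v\psi(f\circ\beta)\|\le\eta\qquad(f\in G).\tag{2}$$
Two models in $M_r$ are *homotopic*, written ∼, if a norm-continuous path of models joins them. Homotopy respects direct sums. Unitarily conjugate models are homotopic, so we may reorder indices freely.

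Fix $0<\delta\le\delta_0/3$ and then $0<\delta'\le\delta/2$ such that
$$d(a,b)<3\delta\ \Rightarrow\ |f(a)-f(b)|\le\eta/2\quad(f\in G),$$
$$d(a,b)<\delta'\ \Rightarrow\ d(\beta a,\beta b)<\delta/2 .$$

A *δ-system* is a pair $(x,\alpha)$ of a tuple and a permutation with $d(\beta x_i,x_{\alpha(i)})<\delta$ for all $i$. In other words, it is a finite disjoint union of periodic δ-pseudo-orbits. We identify it with the model $(\psi_x,\alpha)$, which satisfies the second inequality in (2) with $\eta/2$. The same applies to $2\delta$-systems.

Every point of Ω is recurrent. So every finite tuple is part of the tuple of some δ-system.

**Lemma 2.** *Let $c_1,\dots,c_q$ be δ-systems of the same length. There are $N\ge1$ and a δ-system σ such that, for every $k\ge1$, the models $kNc_i\oplus\sigma$ $(1\le i\le q)$ are homotopic to one another.*

*Proof.* It suffices to find, for two δ-systems $c=(x,\alpha)$ and $c'=(x',\alpha')$ of equal length, a relation
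$$Nc\oplus\sigma\sim Nc'\oplus\sigma .$$
Indeed, replacing one block $Nc$ at a time then gives $kNc\oplus\sigma\sim kNc'\oplus\sigma$ with the same σ. For $q$ systems, apply this to the pairs $(c_1,c_i)$, multiply the integers $N$ and add the systems σ.

*Moving the points.* Since Ω is connected, each $x_i$ is joined to $x_i'$ by a finite chain with steps shorter than $\delta'$. Add to both $c$ and $c'$ one δ-system containing all intermediate points of these chains, with multiplicity. It is enough to treat the enlarged systems. Match each nonfinal chain point in the first tuple with its successor in the second, and match the remaining points with themselves. After reordering, we may therefore assume that $d(x_i,x_i')<\delta'$ for all $i$.

Now $(x,\alpha')$ is a $2\delta$-system. Put $\psi_t=(1-t)\psi_{x'}+t\psi_x$. Each $(\psi_t,\alpha')$ is a model. The second inequality in (2) follows by convexity, and the first follows from
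$$\psi_t(f^2)-\psi_t(f)^2=t(1-t)\big(\psi_x(f)-\psi_{x'}(f)\big)^2.$$
Thus $c'\sim(x,\alpha')$.

*Moving the permutation.* The permutation $\rho=\alpha'\alpha^{-1}$ satisfies $d(x_i,x_{\rho(i)})<3\delta\le\delta_0$. Take $N$, $z$ and $\rho_t$ from Lemma 1. Enlarging $z$, and extending $\rho_t$ by the identity, we may assume that $z$ is the tuple of a δ-system $\sigma=(z,\alpha'')$. Then
$$\big(\psi_{Nx\oplus z},\ \rho_t\,(N\alpha\oplus\alpha'')\big)$$
is a path of models from $Nc\oplus\sigma$ to $N(x,\alpha')\oplus\sigma$. The latter is homotopic to $Nc'\oplus\sigma$. ∎

Fix a maximal subset $Y\subset\Omega$ whose distinct points are at distance at least $\delta'$. It is finite. Dividing the functions $\max(0,\delta'-d(\cdot,y))$ by their sum gives a partition of unity $(\varphi_y)_{y\in Y}$. The function $\varphi_y$ is positive exactly on the open $\delta'$-ball about $y$. It equals $1$ at $y$ and $0$ at the other points of $Y$.

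Write $\operatorname{rk}a=\operatorname{rank}(a)/r$ for $a\in M_r$. For a tuple $x$ in $Y$, the number $\operatorname{rk}\psi_x(\varphi_y)$ is the frequency of $y$ in $x$.

**Lemma 3.** *For every $\zeta>0$ there are $r\ge1$, an interval algebra $I\subset C(\Omega\times[0,1],M_r)$ containing the unit, and a model $(\psi,v)$ in $I$, such that*
$$\int\operatorname{rk}\psi(\varphi_y)\,d(\mu\times\lambda)\le\mu(\varphi_y)+3\zeta\qquad\text{for all }y\in Y\text{ and all }\mu .$$

*Proof.* Draw an arrow $y\to y'$ in $Y$ when $d(\beta y,y')<\delta$. There is such an arrow whenever $\varphi_y(x)\varphi_{y'}(\beta x)>0$ for some $x$. As forward orbits are dense, there is a directed path of positive length from any vertex to any vertex. Choose one for each ordered pair, let $M$ bound their lengths, and fix an integer $R>M/\zeta$.

For a word $\omega=(\omega_0,\dots,\omega_{R-1})\in Y^R$, let $n_y(\omega)$ be the number of occurrences of $y$, and put
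$$g_\omega=\prod_{j=0}^{R-1}\varphi_{\omega_j}\circ\beta^j.$$
These functions form a partition of unity, and $\sum_\omega n_y(\omega)g_\omega=\sum_{j<R}\varphi_y\circ\beta^j$. By invariance of μ,
$$\sum_\omega\mu(g_\omega)\,n_y(\omega)/R=\mu(\varphi_y).\tag{3}$$

If $g_\omega\ne0$, then ω is a directed path. Close it up by adding at most $M$ vertices. With the cyclic shift, it becomes a δ-system in which $y$ has frequency at most $n_y(\omega)/R+\zeta$.

List the nonzero functions $g_\omega$ as $g_1,\dots,g_q$, and the corresponding systems as $c_1,\dots,c_q$. Replacing the systems by multiples, we may assume that their lengths agree. Apply Lemma 2, with $k$ so large that σ accounts for less than a fraction ζ of the total length $r$. We obtain a path of models $(\psi_t,v_t)_{t\in[1,q]}$ in $M_r$ that equals $kNc_i\oplus\sigma$ at $t=i$. By (3),
$$\sum_i\mu(g_i)\operatorname{rk}\psi_i(\varphi_y)\le\mu(\varphi_y)+2\zeta.\tag{4}$$

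Put $\Phi_0=0$ and $\Phi_i=g_1+\dots+g_i$. Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\zeta/q,\infty)$. Define a continuous map $h:\Omega\times[0,1]\to[1,q]$ by
$$h(x,s)=1+\sum_{i=1}^{q-1}\chi(s-\Phi_i(x)).$$
Its range is compact and connected, so
$$I=\{a\circ h:a\in C([1,q],M_r)\}$$
is an interval algebra. The formulas $\psi(f)(x,s)=\psi_{h(x,s)}(f)$ and $v(x,s)=v_{h(x,s)}$ define a model in $I$.

The interval $[\Phi_{i-1}(x),\Phi_i(x)]$ has length $g_i(x)$. On it, $h(x,\cdot)=i$ outside a set of length at most $\zeta/q$. Hence
$$\int_0^1\operatorname{rk}\psi(\varphi_y)(x,s)\,ds\le\sum_ig_i(x)\operatorname{rk}\psi_i(\varphi_y)+\zeta .$$
Integrate over $x$ and use (4). ∎

## 4. Placing the model at the base of a tower

Let $\tilde\beta=\beta\times\mathrm{id}$ on $\Omega\times[0,1]^2$. In the next lemma, the first extra coordinate makes the boundaries of the tower negligible. The second spreads its base evenly over Ω.

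**Lemma 4.** *Let $m\ge2$ and $\zeta>0$. There are open sets $E_y\subset\{\varphi_y>0\}\times[0,1]^2$ such that the sets $\tilde\beta^j(E_y)$, for $y\in Y$ and $0\le j<m$, are pairwise disjoint, and*
$$(\mu\times\lambda)(E_y)\ge(\mu(\varphi_y)-\zeta)/m\qquad\text{for all }y\in Y\text{ and all }\mu .$$

*Proof.* Choose a nonempty open set $V$ with $\mu(V)\le\zeta/m$ for all μ. Choose a continuous $g:\Omega\to[0,1]$ that vanishes off $V$ and attains the value $1$. For $0<s<1$, the hitting time
$$\nu(x,s)=\min\{k\ge0:g(\beta^kx)>s\}$$
is finite. Let $O\subset\Omega\times(0,1)$ be the open set of points near which ν is constant and at least $m$.

Order $Y$, and let $J_y(x)$ be the open interval of length $\varphi_y(x)$ with left endpoint $\sum_{y'<y}\varphi_{y'}(x)$. For fixed $x$, these are disjoint subsets of $(0,1)$. Put
$$E_y=\{(x,s,t)\in O\times[0,1]:\ \nu(x,s)+mt\in J_y(x)+m\mathbb Z\}.$$
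These sets are open and pairwise disjoint, and $\varphi_y(x)>0$ on $E_y$.

For $(x,s)\in O$ and $0\le j<m$ we have $\nu(\beta^jx,s)=\nu(x,s)-j$. So $\nu+mt$ takes values in $(-j,1-j)+m\mathbb Z$ on $\tilde\beta^j(E_y)$. This gives disjointness for different $j$.

Suppose that $x$ lies outside $\bigcup_{0\le k<m}\beta^{-k}(V)$, a set of measure at most ζ. Then $(x,s)\in O$ for every $s\in(0,1)$ outside the countable set $\{g(\beta^kx):k\ge0\}$. For such $s$, the set of $t$ with $(x,s,t)\in E_y$ has measure $\varphi_y(x)/m$. Fubini's theorem gives the estimate. ∎

The extra coordinates can be realized inside $U$. Write $U=\bigotimes_jM_{k_j}$ with $k_j\ge2$, and let tr be its unique tracial state. Consider the element
$$\sum_j(k_1\cdots k_j)^{-1}\operatorname{diag}(0,1,\dots,k_j-1),$$
whose $j$th term lies in the $j$th factor. It has spectrum $[0,1]$ and distribution λ. This has two consequences.

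- **(U1)** There is a unital embedding $C([0,1]^2)\to U$ on which tr is λ. To see this, split $U$ into two infinite tensor products.
- **(U2)** Given $r$ and $0<\gamma<\gamma'<1$, there is an embedding $C([0,1],M_r)\to U$ whose unit $e$ satisfies $\gamma<\operatorname{tr}(e)<\gamma'$, and on which tr is $\operatorname{tr}(e)\,(\lambda\otimes\operatorname{tr}_{M_r})$. To see this, write $U=M_l\otimes U'$ with $l$ large. Embed $M_r$ in $M_l$ with a suitable multiplicity, and embed $C([0,1])$ in $U'$.

By uniqueness of tr, each tracial state τ of $B$ restricts to $\mu\otimes\operatorname{tr}$ on $C(\Omega)\otimes U$, for some invariant μ.

**Lemma 5.** *Let $m\ge2$ and $0<\gamma<1/m$. There are an interval algebra $I\subset B$ with unit $e$, a model $(\psi,v)$ in $I$, and $w\in B$, such that $\tau(e)>\gamma$ for all tracial states τ, and*
$$w^*w=e,\qquad w^*u^jw=0\quad(0<j<m),\qquad\|fw-w\psi(f)\|\le4\sqrt\eta\quad(f\in G).$$

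*Proof.* Fix $\gamma'\in(\gamma,1/m)$. Since $\inf_\mu\mu(\varphi_y)>0$, we can choose $\zeta>0$ with
$$\gamma'(\mu(\varphi_y)+3\zeta)<(\mu(\varphi_y)-\zeta)/m\qquad\text{for all }y,\mu.$$
Take $I$ and $(\psi,v)$ from Lemma 3, and embed $I$ in $C(\Omega)\otimes U$ using (U2). Take the sets $E_y$ from Lemma 4. Choose continuous functions $b_y\ge0$ with $\{b_y>0\}=E_y$, and regard them as elements of $C(\Omega)\otimes U$ using (U1). No relation between the two embeddings is needed.

For every tracial state τ, with associated measure μ,
$$d_\tau(\psi(\varphi_y))\le\gamma'(\mu(\varphi_y)+3\zeta)<(\mu\times\lambda)(E_y)=d_\tau(b_y).$$
By strict comparison, there are $a_{y,k}\in b_y^{1/2}Be$ with $a_{y,k}^*a_{y,k}\to\psi(\varphi_y)$ as $k\to\infty$. Put $a_k=\sum_ya_{y,k}$. The disjointness in Lemma 4 gives
$$a_k^*u^ja_k=0\quad(0<j<m),\qquad a_k^*fa_k=\sum_ya_{y,k}^*fa_{y,k}\quad(f\in C(\Omega)).$$
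In particular, $a_k^*a_k\to e$.

Let $f$ be an element of $G$ or the square of one. Then $|f-f(y)|\le\eta$ on $\{\varphi_y>0\}$. Therefore
$$-\eta\,a_k^*a_k\le a_k^*fa_k-\sum_yf(y)\,a_{y,k}^*a_{y,k}\le\eta\,a_k^*a_k,\qquad\Big\|f-\sum_yf(y)\varphi_y\Big\|\le\eta .$$
It follows that $\limsup_k\|a_k^*fa_k-\psi(f)\|\le2\eta$.

For large $k$, put $w=a_k(a_k^*a_k)^{-1/2}$, with the inverse taken in $eBe$. Then $w^*w=e$ and $w^*u^jw=0$ for $0<j<m$. Also $\|w^*fw-\psi(f)\|\le3\eta$ for the elements of $G$ and their squares. For $f\in G$, these bounds and (2) give
$$\|fw-w\psi(f)\|^2=\|w^*f^2w-w^*fw\,\psi(f)-\psi(f)\,w^*fw+\psi(f)^2\|\le10\eta .\qquad∎$$

## 5. Closing the tower

**Lemma 6.** *Let $F\subset C(\Omega)$ be a finite set of real functions of norm at most one, and let $0<\varepsilon<1$. There is an interval algebra $C\subset B$, with unit $p$, such that $\tau(p)>1-\varepsilon$ for all tracial states τ, and*
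$$\operatorname{dist}(ap,C)<\varepsilon\qquad(a\in F\cup\{u,u^*\}).$$

*Proof.* Choose an integer $L$ with $\pi/(2L)<\varepsilon$. Choose $n>L$ so large that $m=n+L+1$ satisfies $n/m>1-\varepsilon$. Apply Lemma 5 with
$$\gamma=(1-\varepsilon)/n,\qquad G=\{f\circ\beta^j:f\in F,\ 0\le j<m\},$$
and with η so small that $2n(4\sqrt\eta+m\eta)<\varepsilon$.

For $0\le j<m$ put $w_j=u^jwv^{-j}$, with powers of $v$ taken in $I$. Then $w_j^*w_j=e$, and $w_i^*w_j=0$ for $i\ne j$. Also $uw_j=w_{j+1}v$ for $j<m-1$. For $f\in F$ we have $fu^j=u^j(f\circ\beta^j)$, and (2) gives $\|\psi(f)v^j-v^j\psi(f\circ\beta^j)\|\le j\eta$. Hence
$$\|fw_j-w_j\psi(f)\|\le4\sqrt\eta+m\eta.\tag{5}$$

Let $t_j=\pi j/(2L)$, and define
$$W_j=\begin{cases}\sin t_j\;w_j+\cos t_j\;w_{n+j},&0\le j\le L,\\ w_j,&L\le j\le n.\end{cases}$$
The two formulas agree at $j=L$, and $W_n=w_n=W_0$. The partial isometries $W_0,\dots,W_{n-1}$ have initial projection $e$ and orthogonal ranges. So
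$$C=\sum_{0\le i,j<n}W_iIW_j^*\cong M_n(I)$$
is an interval algebra. Its unit is $p=\sum_{j<n}W_jW_j^*$, and $\tau(p)=n\tau(e)>1-\varepsilon$. By (5),
$$\Big\|fp-\sum_{j<n}W_j\psi(f)W_j^*\Big\|<\varepsilon\qquad(f\in F).$$

It remains to treat $u$ and $u^*$. Put $D_j=uW_j-W_{j+1}v$. Then $D_j=0$ for $L\le j<n$. For $0\le j<L$,
$$D_j=\big((\sin t_j-\sin t_{j+1})\,w_{j+1}+(\cos t_j-\cos t_{j+1})\,w_{n+j+1}\big)v .$$
Thus $D_i^*D_j=0$ for $i\ne j$, and $D_j^*D_j\le(\pi/(2L))^2e$. The element $\tilde u=\sum_{j<n}W_{j+1}vW_j^*$ is a unitary of $C$, and
$$\|up-\tilde u\|=\Big\|\sum_{j<L}D_jW_j^*\Big\|\le\frac{\pi}{2L}<\varepsilon .$$
Finally, $u^*p-\tilde u^*=u^*(\tilde u-up)\tilde u^*$ satisfies the same bound. ∎

**Proof of the Theorem.** By Lemma 6 and separability, there are interval algebras $C_k\subset B$, with units $p_k$, such that $\sup_\tau\tau(1-p_k)\to0$ and
$$\operatorname{dist}(ap_k,C_k)\to0\tag{6}$$
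for all $a\in C(\Omega)\cup\{u,u^*\}$.

The elements satisfying (6) form a closed subspace. They also form an algebra, because for $c,c'\in C_k$,
$$aa'p_k-cc'=a(a'p_k-c')+(ap_k-c)c'.$$
So (6) holds for all $a\in A$. The norms of $(1-p_k)ap_k$ and $p_ka(1-p_k)$ are at most $\operatorname{dist}(ap_k,C_k)$ and $\operatorname{dist}(a^*p_k,C_k)$ respectively. Consequently
$$\|[p_k,a]\|\to0,\qquad\operatorname{dist}(p_kap_k,C_k)\to0\qquad(a\in A).\tag{7}$$

Now let $F\subset B$ be finite, let $\varepsilon>0$, and let $b\in B_+$ be nonzero. After a small perturbation, we may assume that $F\subset A\otimes M_l$, where $U=M_l\otimes U'$. Apply the above with $U'$ in place of $U$, and tensor the resulting algebras with $M_l$. This gives interval algebras in $B$ for which (7) holds for all $a\in F$, and still $\sup_\tau\tau(1-p_k)\to0$.

Since $B$ is simple and its tracial state space is compact,
$$\inf_\tau d_\tau(b)\ge\inf_\tau\tau(b)/\|b\|>0.$$
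Strict comparison therefore gives $1-p_k\precsim b$ for large $k$. Thus $B$ has tracial rank at most one.

If Ω is finite-dimensional, then $A$ is also $\mathcal Z$-stable by [21], so $A\in\mathcal A$. ∎
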